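\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFI}{\mathrm{ZFI}}
\newcommand{\ZFCI}{\mathrm{ZFCI}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LS}{\mathcal{L}_{\mathrm{Set}}}
\newcommand{\Lod}{\Lambda^{\mathrm{od}}}
\newcommand{\ev}{\forall^{\infty}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\cl}[1]{\par\smallskip\noindent\textup{#1}~}
\newcommand{\pf}{\par\medskip\noindent\textbf{Proof.}~}
\newcommand{\eop}{\hfill$\square$\par\medskip}
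\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{The strength of a proper class of indiscernibles,\\ with and without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory $\ZFI$ adds to $\ZF$ an amenable proper class of indiscernible ordinals. Its extension $\ZFI_<$ also has a global well-ordering, which the indiscernibles respect. Enayat proved that the set-theoretical consequences of $\ZFI_<$ are axiomatized by $\ZFC$ and the Levy scheme $\Lambda$. We extend this theorem to the setting without any choice, and we determine the exact contribution of each arity. Below, $[k]$ indicates that indiscernibility is required only of $k$-tuples. The scheme $\Lambda_n$ asserts, for each $m$, that some $\kappa$ with $\V(\kappa)\prec_{\Sigma_m}\V$ is $n$-Mahlo. The scheme $\Lod_n$ asserts only that some such $\kappa$ is $n$-Mahlo in $\HOD$, and $\Lod=\bigcup_n\Lod_n$.

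\hd{Theorem A.}{\itshape Let $n\in\omega$ and let $\varphi$ be a sentence of set theory.
\cl{\textbf{(a)}} $\ZFI[n+2]\vdash\varphi$ iff $\ZF+\Lod_n\vdash\varphi$.
\cl{\textbf{(b)}} $\ZFI_<[n+2]\vdash\varphi$ iff $\ZFC+\Lambda_n\vdash\varphi$.
\cl{\textbf{(c)}} $\ZFI\vdash\varphi$ iff $\ZF+\Lod\vdash\varphi$ iff $\GB+\Ord\to(\Ord)^2_2\vdash\varphi$.}

\hd{Theorem B.}{\itshape If $\ZFI+\mathrm{AC}$ is consistent, then it does not prove that there is a Mahlo cardinal. If a supercompact cardinal is consistent, then it does not prove that there is an inaccessible cardinal.}

\hd{Theorem C.}{\itshape Proofs of set-theoretical sentences in $\ZFI_<$ and in $\ZFI$ can be converted in polynomial time into proofs in $\ZFC+\Lambda$ and in $\ZF+\Lod$, respectively.}

\medskip\noindent Theorems B and C answer questions of Enayat.
\end{abstract}

\blfootnote{\textit{Key Words}. Indiscernibles, Mahlo cardinal, ordinal definability, global choice, walks on ordinals, length of proofs.}
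\blfootnote{\textit{2020 Mathematics Subject Classification}. Primary: 03E55, 03F25, 03C62; Secondary: 03E02, 03E35, 03F20.}

\begin{center}
{\small TABLE OF CONTENTS\smallskip

\begin{tabular}{l}
1. INTRODUCTION\\
2. PRELIMINARIES\\
3. FROM INDISCERNIBLES TO MAHLO CARDINALS\\
4. THE SET-THEORETICAL CONTENT OF ZFI AND ITS FRAGMENTS\\
5. WHAT ZFCI DOES NOT PROVE\\
6. LENGTHS OF PROOFS\\
7. OPEN QUESTIONS
\end{tabular}}
\end{center}

\sect{1.~INTRODUCTION}

\noindent This paper concerns the theory $\ZFI$ of Enayat \cite{E20}, which says that the universe $(\V,\in)$ has a cofinal class $I$ of indiscernible ordinals, and that $I$ may be used in the schemes of $\ZF$. The main theorem of \cite{E20} is about a stronger theory $\ZFI_<$, in which $I$ is indiscernible over $(\V,\in,<)$ for a global well-ordering $<$. It states that $\ZFI_<$ has the same set-theoretical consequences as $\ZFC+\Lambda$. By \cite{E04}, these are also the set-theoretical consequences of G\"odel-Bernays class theory with global choice and ``Ord is weakly compact''. The global well-ordering is retained in the recent survey \cite{E26}. It supplies the Skolem functions with which the proof stretches the indiscernibles. For $\ZFI$ itself, Enayat observed that $\Lambda$ holds in each inner model $\HOD(p)$ \cite[Remark 4.3]{E20}. He asked whether $\ZFCI:=\ZFI+\mathrm{AC}$ proves $\Lambda$ outright \cite[Question 7.1]{E20}.\medskip

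Our main result is Theorem 4.4, which together with Theorems 4.5 and 4.7 gives Theorem A of the abstract. It improves Enayat's theorem in two directions. First, it assumes no form of choice. The indiscernibles yield ordinals that are highly correct in $\V$ and $n$-Mahlo in $\HOD$, and they yield nothing else. Second, it is exact at each level: indiscernibility of $(n+2)$-tuples corresponds to Mahlo degree $n$. This refines Enayat's theorem even when a global well-ordering is present. For example, indiscernibility of pairs then has precisely the consequences of the scheme ``Ord is Mahlo''. The equivalence of $\ZFI_<$ with $\ZFC+\Lambda$ is recovered by taking the union over $n$.\medskip

The reference to $\HOD$ cannot be removed. Theorems 5.2 and 5.3 (Theorem B of the abstract) answer Question 7.1 of \cite{E20} in the negative, and show that $\ZFI_<$ is not conservative over $\ZFCI$. Theorem 6.1 (Theorem C of the abstract) answers Question 7.3 of \cite{E20} in the positive. The remaining question of that paper has a short positive answer, recorded in Remark 4.8.\medskip

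Several of our tools are borrowed. The exchange of one exponent for one degree of Mahloness goes back to Schmerl and Shelah \cite{SS} and Schmerl \cite{Sch}; see also Hajnal, Kanamori and Shelah \cite{HKS}. Lemma 4.1 is a standard argument of this kind. Kaufmann \cite{Kau} and Enayat \cite{E01} obtain $\Lambda$ from partially elementary end extensions with a least new ordinal. In place of these extensions we use Todor\v{c}evi\'c's walks, and in particular his way of extracting a club from a branch through the tree of walks \cite{Tod}. We combine this with the lexicographic colouring from the classical proof that the partition property implies the tree property. The point of Section 3 is that the two devices can be applied to iterated limits along $I$, so that the colouring costs one variable in total and each walk costs one more. The forcing in Section 5 belongs to a known family of methods for destroying Mahlo cardinals \cite{Boos}, and is essentially the one used by Hayut and Karagila in \cite[Theorem 3.6]{HK}. Theorem 5.3(b) is a short deduction from a theorem of Gitik, Hayut and Karagila \cite{GHK}.\medskip

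Section 2 fixes notation. Section 3 derives the reflection schemes from indiscernibility, and Section 4 proves the matching conservation results. Section 5 contains the independence results, Section 6 treats lengths of proofs, and Section 7 lists two questions.

\sect{2.~PRELIMINARIES}

\begin{center}\textbf{2.1.~Languages and ordinal definability}\end{center}

\hd{2.1.1.~Definitions and basic facts.}Let $\LS=\{=,\in\}$. Throughout, $\cL$ is a finite relational language that extends $\LS$ and does not contain the unary predicate $I$.

\cl{\textbf{(a)}} $\ZF(\cL)$ is $\ZF$ with separation and collection for all $\cL$-formulae. The collection scheme alone is $\mathrm{Coll}(\cL)$. For $A\subseteq\Ord$, $[A]^k$ is the class of increasing $k$-tuples from $A$.

\cl{\textbf{(b)}} $\cV(\alpha)$ is the $\cL$-structure induced on $\V(\alpha)$. An ordinal $\kappa>0$ is \emph{$m$-correct} if $\cV(\kappa)$ is a $\Sigma_m(\cL)$-elementary substructure of the universe. For each metatheoretic $m$, the $m$-correct ordinals form a closed unbounded (club) class that is $\cL$-definable without parameters.

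\cl{\textbf{(c)}} $\OD$ is the class of sets definable from ordinals in some $\cV(\alpha)$, and $\HOD$ is the class of sets hereditarily in $\OD$. These classes depend on $\cL$, and \emph{the predicate $I$ is never used in defining them}. The usual arguments \cite[Chapter 13]{Jech} show in $\ZF(\cL)$ that every set $\cL$-definable from members of $\OD$ is in $\OD$, and that $\HOD$ is an inner model of $\ZFC$. They also give a well-ordering of $\HOD$ that is $\cL$-definable without parameters. We fix one in which sets of smaller rank come first, and call it \emph{canonical}.

\cl{\textbf{(d)}} $\GW$ says that $<$ is a linear ordering of the universe in which each nonempty set has a minimum. If $<$ belongs to $\cL$ and $\GW$ holds, then $\HOD=\V$, since every set is the $\xi$-th element of $(\V(\alpha),<)$ for some $\xi$ and $\alpha$.

\cl{\textbf{(e)}} $\GB$ is G\"odel-Bernays class theory with no form of choice. Its models are the pairs $(\cM,\mathfrak X)$ such that each expansion of $\cM$ by finitely many members of $\mathfrak X$ satisfies $\ZF$ in its language and has all its parametrically definable classes in $\mathfrak X$. The sentence $\Ord\to(\Ord)^k_r$ says that every class function $[\Ord]^k\to r$ has an unbounded homogeneous class.\medskip

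A class is \emph{piecewise coded} if its intersection with every set is a set. The next fact is attributed to Keisler in \cite[2.1.1(g)]{E20}.

\hd{2.1.2.~Lemma.}{\itshape Suppose $\cM\models\ZF(\cL)$, the classes $X_1,\dots,X_r$ are piecewise coded in $\cM$, and $(\cM,\overline X)\models\mathrm{Coll}(\cL,\overline X)$. Then $(\cM,\overline X)\models\ZF(\cL,\overline X)$.}

\pf By induction on formulae, every definable relation is piecewise coded. The atomic and Boolean cases are clear. In the existential case, collection bounds the witnesses needed for a given set of tuples, so the relation restricted to that set is the projection of a set.\eop

\begin{center}\textbf{2.2.~Levy schemes}\end{center}

A cardinal is \emph{$0$-Mahlo} if it is strongly inaccessible. It is \emph{$(n+1)$-Mahlo} if it is inaccessible and the $n$-Mahlo cardinals are stationary in it. These properties get stronger as $n$ grows, and they are downward absolute between transitive models of $\ZFC$ with the same ordinals.

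\hd{2.2.1.~Definition.}Let $\lambda^{\mathrm{od}}_{n,m}$ be the $\cL$-sentence ``some $m$-correct ordinal is $n$-Mahlo in $\HOD$''. Put
\[
\Lod_n(\cL)=\{\lambda^{\mathrm{od}}_{n,m}:m\in\omega\},\qquad \Lod(\cL)=\bigcup_{n\in\omega}\Lod_n(\cL).
\]
We omit $\cL$ when it is $\LS$. Let $\lambda_{n,m}$ be the $\LS$-sentence ``some $m$-correct ordinal is $n$-Mahlo'', and put $\Lambda_n=\{\lambda_{n,m}:m\in\omega\}$. The Levy scheme $\Lambda=\{\lambda_{n,n}:n\in\omega\}$ is equivalent over $\ZFC$ to $\bigcup_n\Lambda_n$.

\begin{itemize}
\item In $\Lod$, correctness is computed in $\V$ and Mahloness in $\HOD$. This is strictly stronger than saying that $\Lambda$ holds in $\HOD$; see Remark 5.5.
\end{itemize}

\hd{2.2.2.~Lemma.}{\itshape Over $\ZF(\cL)$, $\Lod_n(\cL)$ is equivalent to the scheme saying that every parametrically $\cL$-definable $f:\Ord\to\Ord$ has a closure point that is $n$-Mahlo in $\HOD$. The analogous statement holds for $\Lambda_n$ over $\ZFC$, with ``in $\HOD$'' deleted.}

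\pf A nonzero closure point of the function ``next $m$-correct ordinal'' is $m$-correct. This gives one direction. For the other, suppose that a formula $\psi$ defines a counterexample $f$ from some parameter. Let $\kappa$ be $n$-Mahlo in $\HOD$ and $m$-correct, where $m$ is large in terms of $\psi$. Then such a parameter exists in $\V(\kappa)$, and $\kappa$ is closed under the corresponding $f$. This is a contradiction. The proof for $\Lambda_n$ is the same.\eop

\begin{center}\textbf{2.3.~Theories of indiscernibles}\end{center}

\hd{2.3.1.~Definition.}$\mathrm{Cof}(I)$ says that $I$ is an unbounded class of ordinals. For $k\geq1$, the scheme $\mathrm{Indis}_k(\cL)$ consists of the sentences
\[
\forall\,\overline x,\overline y\in[I]^k\ \bigl(\psi(\overline x)\leftrightarrow\psi(\overline y)\bigr),
\]
where $\psi$ is an $\cL$-formula with free variables among $x_1,\dots,x_k$. Put
\begin{align*}
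\ZFI[k](\cL)&=\ZF(\cL,I)+\mathrm{Cof}(I)+\mathrm{Indis}_k(\cL),\\
\ZFI^*[k](\cL)&=\ZF(\cL)+\mathrm{Coll}(\cL,I)+\mathrm{Cof}(I)+\mathrm{Indis}_k(\cL).
\end{align*}
These theories get stronger as $k$ grows. Let $\ZFI(\cL)=\bigcup_k\ZFI[k](\cL)$. Again we omit $\cL$ when it is $\LS$. The subscript $<$ means that $\cL=\LS\cup\{<\}$ and that $\GW$ is added. Thus $\ZFI$ and $\ZFI_<$ are the theories of \cite{E20}.\footnote{The theories $\ZFI^k_<$ of \cite{E20} have $k$ predicates of indiscernibles. They should not be confused with $\ZFI_<[k]$.}

\sect{3.~FROM INDISCERNIBLES TO MAHLO CARDINALS}

In this section we prove that $\ZFI^*[n+2](\cL)\vdash\Lod_n(\cL)$. One variable is spent on showing that certain $(n+1)$-fold limits exist (Lemma 3.4). Each of these limits is then used to replace a club by one that avoids a lower degree of Mahloness (Lemma 3.5).

\begin{itemize}
\item We argue in a fixed model of $\ZF(\cL)+\mathrm{Coll}(\cL,I)+\mathrm{Cof}(I)$. A \emph{class} is anything definable with parameters in $\cL\cup\{I\}$. The numbers $k$ and $n$ are metatheoretic. Separation is not assumed for $I$, but by Lemma 2.1.2 it is available for formulae built from $\cL$ and piecewise coded classes.
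\end{itemize}

\hd{3.1.~Definition.}Write $\ev i\ \theta(i)$ for $\exists\beta\in\Ord\ \forall i\in I\,(i>\beta\to\theta(i))$. A class function $f$ on $[I]^k$ has \emph{limit} $b$ if
\[
\ev i_1\ \ev i_2\cdots\ev i_k\quad f(i_1,\dots,i_k)=b.
\]
If $f$ takes values in a linear order, we call it \emph{monotone} if for each $r\leq k$ one of the following holds on all of $[I]^k$: raising the $r$-th coordinate alone never lowers $f$; or raising the $r$-th coordinate alone never raises $f$.

\hd{3.2.~Lemma.}{\itshape
\cl{\textbf{(a)}} If $a$ is a set and $\forall x\in a\ \ev i\ \theta(x,i)$, then $\ev i\ \forall x\in a\ \theta(x,i)$.
\cl{\textbf{(b)}} Every monotone class function from $[I]^k$ into a linearly ordered set has a limit.}

\pf Part (a) follows from collection. We prove (b) by induction on $k$. Let $k=1$. If no value were taken unboundedly often, then by (a) the function would eventually have no value at all. So some value is taken unboundedly often, and by monotonicity it is the limit. This argument also applies to functions on a final segment of $I$.

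Hence for $k>1$ we may define $g(i_1,\dots,i_{k-1})$ as the eventual value of $f(i_1,\dots,i_{k-1},i)$. Any two values of $g$ can be computed with a common $i$, so $g$ is monotone. Its limit is the limit of $f$.\eop

\hd{3.3.~Definition.}Let $X\subseteq\Ord$ be a piecewise coded class and let $k\geq1$. For an $\cL$-formula $\psi(u,x_1,\dots,x_k,y)$ and an ordinal $\alpha$, put
\[
A^{\psi,X}_\alpha(i_1,\dots,i_k)=\{u\in\HOD\cap\V(\alpha):\psi(u,i_1,\dots,i_k,X\cap i_k)\}.
\]
We say that $X$ is \emph{$k$-convergent} if $A^{\psi,X}_\alpha$ has a limit for all $\psi$ and $\alpha$.

\begin{itemize}
\item If $X$ is $k$-convergent, the limits also exist when $\psi$ contains a parameter $p\in\HOD$. To see this, replace $u$ by $\langle p,u\rangle$ and increase $\alpha$.
\item A $k$-convergent class is $1$-convergent, as one sees from formulae of the form $\psi(u,x_1,y\cap x_1)$.
\end{itemize}

\hd{3.4.~Lemma.}{\itshape Assume $\mathrm{Indis}_{k+1}(\cL)$. Then every class $X\subseteq\Ord$ that is $\cL$-definable without parameters is $k$-convergent.}

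\pf Fix $\psi$ and write $A_\alpha$ for $A_\alpha^{\psi,X}$. The map $(\alpha,\overline x)\mapsto A_\alpha(\overline x)$ is $\cL$-definable without parameters. Order the subsets of $\HOD$ lexicographically: $a\trianglelefteq b$ if $a=b$ or the canonically least element of $a\triangle b$ belongs to $b$.

For $\alpha<\beta$ we have $A_\alpha(\overline x)=A_\beta(\overline x)\cap\V(\alpha)$, and $\HOD\cap\V(\alpha)$ is an initial segment of the canonical ordering. So a strict inequality between $A_\alpha(\overline x)$ and $A_\alpha(\overline y)$ persists at all $\beta>\alpha$. It follows that for any $\overline x,\overline y\in[\Ord]^k$,
\[
\forall\alpha\ A_\alpha(\overline x)\trianglelefteq A_\alpha(\overline y)\qquad\text{or}\qquad\forall\alpha\ A_\alpha(\overline y)\trianglelefteq A_\alpha(\overline x).\tag{$*$}
\]
For a $(k+1)$-tuple $\overline z$, let $\overline z^{\,r}$ be the result of deleting $z_r$. For $1\leq r\leq k$ consider
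\[
\chi_r(z_1,\dots,z_{k+1}):=\quad\forall\alpha\ A_\alpha(\overline z^{\,r+1})\trianglelefteq A_\alpha(\overline z^{\,r}).
\]
This is an $\cL$-formula with $k+1$ free variables and no parameters. So it holds on all of $[I]^{k+1}$ or fails on all of $[I]^{k+1}$. In the first case, raising the $r$-th coordinate never lowers any $A_\alpha$. In the second case, by $(*)$, it never raises any $A_\alpha$. Thus each $A_\alpha$ is a monotone function from $[I]^k$ into the power set of $\HOD\cap\V(\alpha)$, and Lemma 3.2(b) applies.\eop

\hd{3.5.~Lemma.}{\itshape Suppose $X$ is a $k$-convergent club class, no member of which is $n$-Mahlo in $\HOD$. Then $n\geq1$. If moreover $k\geq2$, then there is a $(k-1)$-convergent club class, no member of which is $(n-1)$-Mahlo in $\HOD$.}

\pf The uncountable strong limit cardinals of $\HOD$ form a club that is $\cL$-definable without parameters. Its intersection with $X$ is again a $k$-convergent club, so we may assume that $X$ consists of such cardinals. To each ordinal $\gamma$ we assign a closed cofinal set $C_\gamma\subseteq\gamma$, according to three cases.

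\cl{(1)} \emph{$\gamma$ is not a limit point of $X$.} Put $C_0=\varnothing$ and $C_{\eta+1}=\{\eta\}$. For limit $\gamma$ put $C_\gamma=\{\eta<\gamma:\eta>\sup(X\cap\gamma)\}$. In this case $C_\gamma$ contains at most one member of $X$.

\cl{(2)} \emph{$\gamma$ is a limit point of $X$ and is singular in $\HOD$.} Let $C_\gamma$ be the canonically least club subset of $\gamma$ in $\HOD$ whose order type is less than its minimum.

\cl{(3)} \emph{$\gamma$ is a limit point of $X$ and is regular in $\HOD$.} Since $\gamma\in X$, it is inaccessible but not $n$-Mahlo in $\HOD$. In particular, this case can occur only if $n\geq1$. Let $C_\gamma$ be the canonically least club subset of $\gamma$ in $\HOD$ with no member that is $(n-1)$-Mahlo in $\HOD$.\smallskip

For an ordinal $\beta$ and a finite sequence $s$ of ordinals, define $t_s(\beta)\leq\beta$ by
\[
t_\varnothing(\beta)=\beta,\qquad t_{s^\frown\xi}(\beta)=\min\bigl(C_{t_s(\beta)}\setminus\xi\bigr),
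\]
where $\min\varnothing=0$. The sequence $\langle C_\gamma:\gamma\leq\beta\rangle$ is uniformly $\cL$-definable from $\beta$ and $X\cap\beta$. Hence so is the class
\[
R(\beta)=\{\langle s,\eta\rangle:\eta\in C_{t_s(\beta)}\}\subseteq\HOD.
\]
Since $X$ is $1$-convergent, $i\mapsto R(i)\cap\V(\alpha)$ has a limit for each $\alpha$. So the class $R=\{z:\ev i\ z\in R(i)\}$ is piecewise coded, and $\ZF(\cL,X,R)$ holds by Lemma 2.1.2. Put $D_s=\{\eta:\langle s,\eta\rangle\in R\}$. For all $s$ and $\alpha$ we then have
\[
\ev i\quad C_{t_s(i)}\cap\alpha=D_s\cap\alpha.\tag{$\nabla$}
\]

\emph{Some $D_s$ is unbounded.} Suppose not. By recursion in $\ZF(\cL,X,R)$, define a sequence $\langle\xi_m:m\in\omega\rangle$ as follows: $\xi_m$ is the least ordinal with $D_{s_m}\subseteq\xi_m$, where $s_m=\langle\xi_0,\dots,\xi_{m-1}\rangle$. Choose $\alpha$ above every $\xi_m$. By $(\nabla)$ and Lemma 3.2(a) there is $i\in I$ with $i\geq\alpha$ such that, writing $\gamma_m=t_{s_m}(i)$,
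\[
C_{\gamma_m}\cap\alpha\subseteq\xi_m\quad\text{for all }m\in\omega.
\]
We have $\gamma_0=i\geq\alpha$. If $\gamma_m\geq\alpha$, then $\xi_m<\gamma_m$, so $C_{\gamma_m}\setminus\xi_m$ is nonempty. This set has no member below $\alpha$, so $\alpha\leq\gamma_{m+1}<\gamma_m$. Thus $\langle\gamma_m:m\in\omega\rangle$ is a strictly decreasing sequence of ordinals. It is a set, being $\cL$-definable from $i$, $X\cap i$ and $\langle\xi_m:m\in\omega\rangle$. This is a contradiction.\smallskip

Fix $s$ such that $D:=D_s$ is unbounded. By $(\nabla)$, for every $\beta$ there is $\gamma$ with $D\cap\beta=C_\gamma\cap\beta$. It follows that $D$ is closed. Indeed, given a limit point $\eta$ of $D$, take $\beta$ such that $D$ has a member between $\eta$ and $\beta$. For the corresponding $\gamma$, the ordinal $\eta$ is a limit point of $C_\gamma$ below $\gamma$, so $\eta\in C_\gamma\cap\beta\subseteq D$.\smallskip

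\emph{We have $n\geq1$, and no member of $D$ is $(n-1)$-Mahlo in $\HOD$.} Both $D$ and $X$ are club, and $\ZF(\cL,X,R)$ holds. So for all sufficiently large $\beta$, the set $D\cap\beta$ contains two members of $X$ and has order type greater than $\min D$. Take such a $\beta$, and take $\gamma$ with $D\cap\beta=C_\gamma\cap\beta$. The first property excludes case (1) for $\gamma$, and the second excludes case (2). So $\gamma$ falls under case (3). Since $\beta$ can be arbitrarily large, the assertion follows.\smallskip

\emph{If $k\geq2$, then $D$ is $(k-1)$-convergent.} Given $\psi(u,x_1,\dots,x_{k-1},y)$, let $\psi'(u,x_1,\dots,x_k,y)$ be
\[
\psi\bigl(u,x_1,\dots,x_{k-1},\,C_{t_s(x_k)}\cap x_{k-1}\bigr),
\]
where $C_{t_s(x_k)}$ is computed using $y$ in place of $X\cap x_k$. This is an $\cL$-formula with the parameter $s\in\HOD$, so $A_\alpha^{\psi',X}$ has a limit $b$. By $(\nabla)$, for every $(i_1,\dots,i_{k-1})\in[I]^{k-1}$,
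\[
\ev i_k\quad A_\alpha^{\psi',X}(i_1,\dots,i_k)=A_\alpha^{\psi,D}(i_1,\dots,i_{k-1}).
\]
Therefore $b$ is also the limit of $A_\alpha^{\psi,D}$.\eop

\hd{3.6.~Theorem.}{\itshape For every $n\in\omega$, $\ZFI^*[n+2](\cL)\vdash\Lod_n(\cL)$.}

\pf By Lemma 3.5 and induction on $n$, every $(n+1)$-convergent club class has a member that is $n$-Mahlo in $\HOD$. By Lemma 3.4, $\mathrm{Indis}_{n+2}(\cL)$ implies that the club of $m$-correct ordinals is $(n+1)$-convergent for each $m$.\eop

\sect{4.~THE SET-THEORETICAL CONTENT OF ZFI AND ITS FRAGMENTS}

We now show that Theorem 3.6 accounts for all the $\cL$-consequences of $\ZFI[n+2](\cL)$. We begin with a ramification lemma in the style of \cite{Sch,SS}, which will be applied inside $\HOD$.

\hd{4.1.~Lemma.}($\ZFC$) {\itshape Let $k,l\in\omega$, and let $\kappa$ be $(k+l)$-Mahlo. Suppose $E\subseteq\kappa$ is club, $A\subseteq\kappa$ is unbounded, and $F:[A]^{k+1}\to\mu$ with $\mu<\kappa$. Then there are an $l$-Mahlo $\delta\in E\cup\{\kappa\}$ and an $F$-homogeneous $H\subseteq A\cap\delta$ that is unbounded in $\delta$.}

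\pf We use induction on $k$. For $k=0$ take $\delta=\kappa$ and use regularity. For $k>0$, choose a $(k-1+l)$-Mahlo limit point $\theta$ of $E$ such that $\mu<\theta<\kappa$ and $\V(\theta)$ is the universe of an elementary substructure of $(\V(\kappa),\in,A,F)$. Fix $b\in A\setminus\theta$. For $\xi<\theta$, let $b_\xi$ be the least member of $A$ above all earlier $b_\eta$ such that
\[
F(\overline u,b_\xi)=F(\overline u,b)\quad\text{for all }\overline u\in[\{b_\eta:\eta<\xi\}]^k.
\]
Suppose the earlier $b_\eta$ are below $\theta$. They are then bounded in $\theta$, and the function $\overline u\mapsto F(\overline u,b)$ on their $k$-tuples belongs to $\V(\theta)$. Since $b$ itself meets the requirement, $b_\xi$ exists, and $b_\xi<\theta$ by elementarity.

Apply the induction hypothesis to $\theta$, $E\cap\theta$, $B=\{b_\xi:\xi<\theta\}$ and the colouring $\overline u\mapsto F(\overline u,b)$ of $[B]^k$. A homogeneous set for this colouring is $F$-homogeneous.\eop

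\begin{itemize}
\item An ordinal $\kappa$ is \emph{$l$-suitable} if it is $l$-Mahlo in $\HOD$ and no $\V(\alpha)$ with $\alpha<\kappa$ can be mapped onto $\kappa$. Such a $\kappa$ may be singular in $\V$.
\item A \emph{$\kappa$-structure} is an expansion $\cA$ of $(\V(\kappa),\in)$ to a finite relational language $\cL(\cA)$. We write $\cA(\delta)$ for its restriction to $\V(\delta)$, and put $E(\cA)=\{\delta<\kappa:\cA(\delta)\prec\cA\}$.
\end{itemize}

\hd{4.2.~Lemma.}($\ZF(\cL)$) {\itshape
\cl{\textbf{(a)}} If $\kappa$ is $0$-suitable and $\cA\in\OD$ is a $\kappa$-structure, then $\cA\models\ZF(\cL(\cA))$, and $E(\cA)$ is a club subset of $\kappa$ belonging to $\HOD$.
\cl{\textbf{(b)}} Suppose $\delta$ is $l$-Mahlo in $\HOD$. If $\delta$ is $2$-correct or $\V(\delta)\models\ZF$, then $\delta$ is $l$-suitable.}

\pf For (a), note first that every $f:\V(\alpha)\to\kappa$ in $\OD$, with $\alpha<\kappa$, is bounded. Its range belongs to $\HOD$, where $\kappa$ is regular. So an unbounded range would have order type $\kappa$, and $\V(\alpha)$ could be mapped onto $\kappa$.

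For $\alpha<\kappa$, let $g(\alpha)$ be the least $\beta$ such that every existential statement with parameters in $\V(\alpha)$ that is true in $\cA$ has a witness in $\V(\beta)$. These statements are coded in $\V(\alpha+\omega)$, and the function giving the least rank of a witness is in $\OD$. Hence $g(\alpha)<\kappa$. This gives collection in $\cA$, and the other axioms hold because $\kappa$ is a limit ordinal above $\omega$. Since $g\in\HOD$, the limit ordinals closed under $g$ are unbounded in $\kappa$. By Tarski's test they belong to $E(\cA)$, and $E(\cA)$ is closed. Clearly $E(\cA)\in\HOD$.

For (b), let $\alpha<\delta$. Under either hypothesis, $\V(\delta)$ satisfies the $\Sigma_2$-statement, with parameter $\V(\alpha)$, that $\V(\alpha)$ cannot be mapped onto some ordinal $\beta>0$. Every function from $\V(\alpha)$ to this $\beta$ lies in $\V(\delta)$. So $\V(\alpha)$ really cannot be mapped onto $\beta$, and hence not onto $\delta$.\eop

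In the next lemma $k$ and $l$ are quantified within the theory. This will matter in Section 6.

\hd{4.3.~Lemma.}{\itshape
\cl{\textbf{(a)}} \textup{($\ZF(\cL)$)} Let $k,l\in\omega$, let $\kappa$ be $(k+l)$-suitable, and let $\cA\in\OD$ be a $\kappa$-structure. Then there are an $l$-suitable $\delta\leq\kappa$ and a set $H\in\HOD$ such that
\[
\cA(\delta)\preceq\cA\quad\text{and}\quad(\cA(\delta),H)\models\ZFI[k+1](\cL(\cA)).
\]
\cl{\textbf{(b)}} \textup{($\ZFC$)} If $k\in\omega$, $\kappa$ is $k$-Mahlo and $\cA$ is any $\kappa$-structure, then the displayed statement holds for some $\delta\leq\kappa$ and $H\subseteq\delta$.}

\pf For (a), colour each member of $[\kappa]^{k+1}$ by the set of codes of formulae that it satisfies in $\cA$. This colouring belongs to $\HOD$. It takes values in $\mathcal P(\omega)^{\HOD}$, which has size less than $\kappa$ in $\HOD$. Apply Lemma 4.1 in $\HOD$, with $E=E(\cA)$, to obtain $\delta$ and $H$. Then $\cA(\delta)\preceq\cA$, so all members of $[H]^{k+1}$ have the same type in $\cA(\delta)$. By Lemma 4.2, $\delta$ is $l$-suitable. The $\delta$-structure $(\cA(\delta),H)$ is in $\OD$, so by Lemma 4.2(a) it satisfies $\ZF$ in its own language.

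For (b), apply Lemma 4.1 in $\V$ to the same colouring and club. The resulting $\delta$ is inaccessible, so every $\delta$-structure satisfies $\ZF$ in its own language.\eop

Lemma 4.3 obtains only $(n+1)$-ary indiscernibility from an $n$-Mahlo cardinal. In the proof of the main theorem, the correctness of that cardinal provides one more variable.

\hd{4.4.~Theorem.}{\itshape For $n\in\omega$ and an $\cL$-sentence $\varphi$, these conditions are equivalent:
\cl{$(i)$} $\ZFI^*[n+2](\cL)\vdash\varphi$.
\cl{$(ii)$} $\ZFI[n+2](\cL)\vdash\varphi$.
\cl{$(iii)$} $\ZF(\cL)+\Lod_n(\cL)\vdash\varphi$.}

\pf The implication $(i)\Rightarrow(ii)$ is trivial, and $(iii)\Rightarrow(i)$ is Theorem 3.6. For $(ii)\Rightarrow(iii)$, fix a proof of $\varphi$, and let $\psi_1,\dots,\psi_r$ be the formulae whose indiscernibility axioms it uses. Let $F:[\Ord]^{n+2}\to\{0,1\}^r$ be the $\cL$-definable function recording their truth values. Let $\sigma(\eta,\beta,g)$ be the $\cL$-formula
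\[
\text{``$\eta$ is an ordinal, $\eta\geq\beta$, and $F(\overline u,\eta)=g(\overline u)$ for all $\overline u\in\mathrm{dom}(g)$''.}
\]
Choose $m\geq2$ so large that $\varphi$, the $\psi_j$, $\sigma$ and $\exists\eta\,\sigma$ are absolute between the universe and $\cV(\kappa)$ whenever $\kappa$ is $m$-correct.

We argue in $\ZF(\cL)+\Lod_n(\cL)$. Let $\kappa$ be $m$-correct and $n$-Mahlo in $\HOD$. It is $n$-suitable by Lemma 4.2(b). For $\xi<\kappa$, let $b_\xi$ be the least ordinal above all earlier $b_\eta$ such that
\[
F(\overline u,b_\xi)=F(\overline u,\kappa)\quad\text{for all }\overline u\in[\{b_\eta:\eta<\xi\}]^{n+1}.
\]
We check by induction that $b_\xi$ exists and is below $\kappa$. The sequence $\langle b_\eta:\eta<\xi\rangle$ is $\cL$-definable from $\kappa$ and $\xi$. So it belongs to $\HOD$, and its range is contained in some $\beta<\kappa$. The function $g(\overline u)=F(\overline u,\kappa)$ on $[\{b_\eta:\eta<\xi\}]^{n+1}$ therefore belongs to $\V(\kappa)$. Since $\sigma(\kappa,\beta,g)$ holds, correctness gives $\eta<\kappa$ with $\sigma(\eta,\beta,g)$. Hence $b_\xi<\kappa$.

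The set $B=\{b_\xi:\xi<\kappa\}$ is unbounded in $\kappa$. Both $B$ and the colouring $G(\overline u)=F(\overline u,\kappa)$ of $[B]^{n+1}$ belong to $\HOD$. Apply Lemma 4.1 in $\HOD$ to $G$, with $k=n$, $l=0$ and $E=E(\cV(\kappa))$. We obtain $\delta$, inaccessible in $\HOD$, with $\cV(\delta)\preceq\cV(\kappa)$. We also obtain a $G$-homogeneous $H\subseteq B\cap\delta$ in $\HOD$ that is unbounded in $\delta$. By the construction of $B$, the set $H$ is $F$-homogeneous.

By Lemma 4.2, $\delta$ is $0$-suitable and $(\cV(\delta),H)\models\ZF(\cL,I)+\mathrm{Cof}(I)$. The $\psi_j$ are absolute between $\cV(\delta)$ and the universe, so $(\cV(\delta),H)$ also satisfies their indiscernibility axioms. Thus $\varphi$ holds in $\cV(\delta)$, hence in $\cV(\kappa)$, and hence in the universe.\eop

\begin{itemize}
\item Applying Theorem 4.4 to sentences $\mathrm{AC}\to\varphi$, we see that the set-theoretical consequences of $\ZFCI$ are axiomatized by $\ZFC+\Lod$.
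\end{itemize}

\hd{4.5.~Theorem.}{\itshape For $n\in\omega$, the theories $\ZFI^*_<[n+2]$, $\ZFI_<[n+2]$ and $\ZFC+\Lambda_n$ prove the same $\LS$-sentences.}

\pf Let $\cL=\LS\cup\{<\}$. By Theorem 4.4, the first two theories have the same $\cL$-consequences as
\[
T:=\ZF(\cL)+\GW+\Lod_n(\cL).
\]
By 2.1.1(d), $T$ proves $\ZFC+\Lambda_n$. It remains to expand an arbitrary countable $\cM\models\ZFC+\Lambda_n$ to a model of $T$.

We use the usual forcing for global choice (see \cite{Fel}). A condition is a well-ordering of some $\V(\alpha)$ in which sets of smaller rank come first, and $q\leq p$ means that $q$ extends $p$. The union of any set-sized chain of conditions is a condition. Let $<_G$ be the union of a filter $G$ meeting all parametrically definable dense classes. Then $(\cM,<_G)\models\ZF(\cL)+\GW$, the forcing relation for each fixed $\cL$-formula is definable in $\cM$, and every true statement is forced by a member of $G$.

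Suppose $p$ forces that a given formula with parameters defines a function $f:\Ord\to\Ord$. Work in $\cM$. Let $h(\alpha)$ be the least $\beta$ above the rank of $p$ with the following property: for every $q\leq p$ in $\V(\alpha)$ and every $\xi<\alpha$, some $q'\leq q$ in $\V(\beta)$ forces a value below $\beta$ for $f(\xi)$. By Lemma 2.2.2, $h$ has an $n$-Mahlo closure point $\kappa$. Using a well-ordering of $\V(\kappa)$, build a descending sequence $\langle q_\xi:\xi<\kappa\rangle$ in $\V(\kappa)$ such that $q_0=p$ and $q_{\xi+1}$ forces a value below $\kappa$ for $f(\xi)$. At limit stages take unions; these stay in $\V(\kappa)$ because $\kappa$ is inaccessible. The union of the whole sequence forces that $\kappa$ is closed under $f$.

The same argument works below every extension of $p$. So by genericity, every parametrically definable function on the ordinals of $(\cM,<_G)$ has an $n$-Mahlo closure point. By 2.1.1(d) and Lemma 2.2.2, $(\cM,<_G)\models T$.\eop

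Each additional variable raises the consistency strength, so the index $n+2$ in these theorems is exact.

\hd{4.6.~Corollary.}{\itshape $\ZFI[1](\cL)$ is conservative over $\ZF(\cL)$. For each $n\in\omega$, $\ZFI[n+2]$ proves the consistency of $\ZFI_<[n+1]$.}

\pf Finitely many unary formulae divide $\Ord$ into finitely many definable pieces, and $I$ can be interpreted as the first unbounded piece. This gives the first assertion. For the second, Theorem 3.6 gives an $n$-Mahlo cardinal $\kappa$ of $\HOD$. Inside $\HOD$, apply Lemma 4.3(b) to the expansion of $(\V(\kappa),\in)$ by a well-ordering.\eop

The class theory in Enayat's theorem also has a choiceless counterpart. One has to use the partition property here and not the tree property; see Remark 5.4.

\hd{4.7.~Theorem.}{\itshape For an $\LS$-sentence $\varphi$, these conditions are equivalent:
\cl{$(i)$} $\ZFI\vdash\varphi$.
\cl{$(ii)$} $\ZF+\Lod\vdash\varphi$.
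\cl{$(iii)$} $\GB+\Ord\to(\Ord)^2_2\vdash\varphi$.}

\pf Theorem 4.4 gives $(i)\Leftrightarrow(ii)$.\smallskip

For $(i)\Rightarrow(iii)$, work in $\GB+\Ord\to(\Ord)^2_2$. We first prove $\Ord\to(\Ord)^k_2$ by induction on the metatheoretic number $k\geq2$. Every unbounded class of ordinals is order isomorphic to $\Ord$, so the relation for $k$ also applies to colourings of the $k$-tuples from such a class.

Let $F:[\Ord]^{k+1}\to2$, and put $a(\beta)=\{\overline u\in[\beta]^k:F(\overline u,\beta)=1\}$. Well-order $[\Ord]^k$ definably so that each $[\alpha]^k$ is an initial segment, and let $\trianglelefteq$ be the induced lexicographic order on its subsets. Colour $\beta<\beta'$ according to whether $a(\beta)\trianglelefteq a(\beta')$, and let $J$ be an unbounded homogeneous class. For each $\alpha$, the map $\beta\mapsto a(\beta)\cap[\alpha]^k$ is monotone on $J$, so it is eventually constant by Lemma 3.2(b). Hence there is $G:[\Ord]^k\to2$ such that for each $\alpha$, all sufficiently large $\beta\in J$ satisfy $F(\overline u,\beta)=G(\overline u)$ for every $\overline u\in[\alpha]^k$. By recursion, always taking the least available ordinal, thin $J$ to an unbounded $J'$ with $F(\overline u,\beta)=G(\overline u)$ on $[J']^{k+1}$. An unbounded $G$-homogeneous subclass of $J'$ is then $F$-homogeneous.

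Now, given finitely many $\LS$-formulae, successive applications of these relations produce an unbounded class that is homogeneous for all of them. Interpreting $I$ as such a class verifies any given finite part of $\ZFI$. So $(i)\Rightarrow(iii)$.\smallskip

For $(iii)\Rightarrow(ii)$, suppose $\ZF+\Lod+\neg\varphi$ is consistent. As in \cite[4.5--4.7]{E20}, we use a sequence of predicates of indiscernibles. Let $\cL_j=\LS\cup\{I_0,\dots,I_{j-1}\}$. Let $U$ be the union over $j\in\omega$ of the theories $\ZFI(\cL_j)$, with $I_j$ in the role of $I$.

We claim that $U+\neg\varphi$ is consistent. For some $j$ and $k$, a given finite part of $U$ mentions only $I_0,\dots,I_{j-1}$ and indiscernibility of tuples of length at most $k+1$. In a model of $\ZF+\Lod+\neg\varphi$, choose a $jk$-suitable $\kappa$ with $\V(\kappa)\models\neg\varphi$. Apply Lemma 4.3(a) $j$ times, starting with $(\V(\kappa),\in)$. Each application lowers the degree of suitability by $k$, passes to an elementary substructure, and adds one predicate from $\HOD$. So each structure obtained is in $\OD$ and keeps the axioms already secured. The last one satisfies $\neg\varphi$ and the given part of $U$. This proves the claim.

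Let $(\cM,I_0,I_1,\dots)\models U+\neg\varphi$, and let $\mathfrak X$ be its family of parametrically definable classes. Then $(\cM,\mathfrak X)\models\GB$. Suppose that a colouring of pairs with two colours is defined by an $\cL_j$-formula $\psi(p,x_1,x_2)$. Choose $i\in I_j$ with $p\in\V(i)$. For $\overline x\in[I_j]^2$ above $i$, put
\[
t(\overline x)=\{q\in\V(i):\psi(q,\overline x)\}.
\]
By collection, some value of $t$ is taken by pairs with arbitrarily large first coordinate. So $t(\overline x)=t(\overline y)$ for some $i<x_1<x_2<y_1<y_2$ in $I_j$. This equation is an $\cL_j$-statement about five indiscernibles, so it holds for all such $\overline x$ and $\overline y$. Any two pairs lie below a third, so $t$ is constant. The part of $I_j$ above $i$ is therefore homogeneous. Thus $(\cM,\mathfrak X)$ satisfies $\Ord\to(\Ord)^2_2$ and $\neg\varphi$.\eop

\hd{4.8.~Remark.}Question 7.2 of \cite{E20} asks whether Theorem 4.9 of that paper remains true for two colours. That theorem states that $\mathrm{GBC}$ + ``Ord is weakly compact'', if consistent, does not prove $\forall r,k\in\omega\ \Ord\to(\Ord)^k_r$. The answer is yes, because the familiar device of comparing blocks shows in $\GB$ that $\Ord\to(\Ord)^{2k}_2$ implies $\Ord\to(\Ord)^k_r$. Given $F:[\Ord]^k\to r$, colour an increasing $2k$-tuple $(\overline x,\overline y)$ according to whether $F(\overline x)=F(\overline y)$. Among $r+1$ successive blocks from an unbounded homogeneous class $H$, two have the same $F$-value. So $H$ has the colour ``equal''. Any two members of $[H]^k$ lie below a third, so $H$ is $F$-homogeneous.

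\sect{5.~WHAT ZFCI DOES NOT PROVE}

Theorem 4.4 suggests how to separate $\ZFCI$ from $\ZFI_<$: destroy the Mahlo cardinals of $\V$ by a forcing that leaves no trace in $\HOD$. In this section $\cL=\LS$. We include a proof of the following lemma for completeness; compare \cite{Boos} and \cite[Theorem 3.6]{HK}.

\hd{5.1.~Lemma.}($\ZFC$) {\itshape If $\kappa$ is Mahlo, then there is a set forcing whose generic extensions $\V[G]$ satisfy:
\cl{\textbf{(a)}} $\kappa$ is inaccessible.
\cl{\textbf{(b)}} There is no Mahlo cardinal below $\kappa$.
\cl{\textbf{(c)}} $\HOD^{\V[G]}\subseteq\V$.}

\pf For a Mahlo cardinal $\gamma$, let $\mathbb Q_\gamma$ consist of the nonempty closed bounded subsets of $\gamma$ with no inaccessible member, ordered by end extension. Let $\mathbb P$ be the Easton product of the $\mathbb Q_\gamma$ for Mahlo $\gamma<\kappa$. Thus a condition is a partial function $p$ with $p(\gamma)\in\mathbb Q_\gamma$, such that $\mathrm{dom}(p)\cap\theta$ is bounded in $\theta$ for every inaccessible $\theta\leq\kappa$.\smallskip

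(a) Suppose we are given a condition $p_\theta$ for each inaccessible $\theta<\kappa$. Then $p_\theta{\restriction}\theta\in\V(\theta)$, so by Fodor's lemma $p_\theta{\restriction}\theta$ is constant on a stationary set. If $\theta<\theta'$ lie in this set and $\mathrm{dom}(p_\theta)\subseteq\theta'$, then $p_\theta$ and $p_{\theta'}$ are compatible. So $\mathbb P$ has the $\kappa$-chain condition, and $\kappa$ stays regular.

Let $\mu<\kappa$ be inaccessible but not Mahlo; such $\mu$ are unbounded in $\kappa$. Then $\mathbb P\cong\mathbb P_{<\mu}\times\mathbb P_{>\mu}$, where $|\mathbb P_{<\mu}|\leq\mu$. The conditions $p$ with $\max p(\gamma)>\mu$ for all $\gamma\in\mathrm{dom}(p)$ are dense in $\mathbb P_{>\mu}$. A descending sequence of at most $\mu$ such conditions has a lower bound of the same kind: take unions coordinatewise and add the suprema. A new supremum exceeds $\mu$ and has cofinality at most $\mu$, so it is not inaccessible. Hence $\mathbb P_{>\mu}$ adds no subsets of $\mu\times\mathbb P_{<\mu}$, and so it adds no nice $\mathbb P_{<\mu}$-names for subsets of $\mu$. It follows that in $\V[G]$ the power set of $\mu$ has size at most $(2^\mu)^{\V}<\kappa$.\smallskip

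(b) A Mahlo cardinal $\gamma<\kappa$ of $\V[G]$ would be Mahlo in $\V$. But then $G$ adds a club subset of $\gamma$ containing no inaccessible cardinal of $\V$, and hence none of $\V[G]$.\smallskip

(c) Any two conditions have extensions $p$ and $q$ with the same domain $d$ and with $\max p(\gamma)=\max q(\gamma)$ for all $\gamma\in d$. Replacing the initial segment $p(\gamma)$ by $q(\gamma)$ at each $\gamma\in d$ is an isomorphism from the cone below $p$ to the cone below $q$. So no two conditions force opposite answers to a statement with parameters in $\V$. Thus every subset of a ground model set that is ordinal definable in $\V[G]$ belongs to $\V$. Now (c) follows by induction on rank.\eop

\hd{5.2.~Theorem.}{\itshape The theories $\ZFC+\Lambda$, $\ZFI$, and $\ZFCI$ + ``there is no Mahlo cardinal'' are equiconsistent. In particular, if $\ZFCI$ is consistent, then it does not prove $\Lambda$, and $\ZFI_<$ is not conservative over it.}

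\pf For each $n$, Theorem 3.6 shows in $\ZFI$ that $\HOD$ has an $(n+1)$-Mahlo cardinal $\kappa$. Then $\V(\kappa)^{\HOD}\models\ZFC+\Lambda_n$. So the consistency of $\ZFI$ implies that of $\ZFC+\Lambda$.

Now suppose $\ZFC+\Lambda$ is consistent, and fix $k\geq1$. In a countable model of this theory, take a $k$-Mahlo cardinal $\kappa$ and force as in Lemma 5.1. By (c) and downward absoluteness, $\kappa$ is $k$-Mahlo in $\HOD^{\V[G]}$. By (a), it is therefore $k$-suitable in $\V[G]$. Apply Lemma 4.3(a) in $\V[G]$ to $(\V(\kappa),\in)$, as computed there. By (b), the result is a model of $\ZFI[k+1]+\mathrm{AC}$ with no Mahlo cardinal. Since $k$ was arbitrary, compactness completes the proof.\eop

Inaccessible cardinals are much harder to remove. We use two published results.

\begin{itemize}
\item (Dodd and Jensen \cite{DJ}.) In $\ZFC$, if there is no inner model with a measurable cardinal, then every uncountable set of ordinals is covered by a set of the same cardinality in the core model $\mathrm K\subseteq\HOD$.
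\item (Gitik, Hayut and Karagila \cite{GHK}; see the summary in their Section 1.1.) Assume $\mathrm{GCH}$ and let $\kappa$ be $\kappa^{++}$-supercompact. Then there is a symmetric extension in which $\kappa$ is measurable, $\kappa$ is the least inaccessible cardinal, and $\V(\kappa)\models\ZFC$. Here ``measurable'' refers to a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, and ``inaccessible'' means that $\V(\kappa)$ satisfies second order $\ZF$.
\end{itemize}

\hd{5.3.~Theorem.}{\itshape
\cl{\textbf{(a)}} $\ZFI[2]+\mathrm{AC}$ + ``there is no inner model with a measurable cardinal'' proves $\Lambda_0$.
\cl{\textbf{(b)}} If $\ZFC+\mathrm{GCH}$ + ``some $\kappa$ is $\kappa^{++}$-supercompact'' is consistent, then so is $\ZFCI$ + ``there is no inaccessible cardinal''.}

\pf For (a), let $m\geq2$. Theorem 3.6 gives an $m$-correct $\kappa$ that is inaccessible in $\HOD$. By Lemma 4.2(b) and AC, $\kappa$ is an uncountable strong limit cardinal. If it were singular, covering would give a cofinal subset of $\kappa$ in $\mathrm K$ of order type less than $\kappa$. This is impossible, since $\mathrm K\subseteq\HOD$. So $\kappa$ is inaccessible.

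For (b), work in the symmetric extension described above, and let $U$ be the ultrafilter on $\kappa$. Let $S$ be the set of pairs $\langle\psi,\overline\alpha\rangle$ such that $\overline\alpha$ is a finite tuple from $\kappa$ and $(\V(\kappa),\in)\models\psi(\overline\alpha)$. The inner model $\mathrm L[U,S]$ satisfies $\ZFC$ and contains $S$, and $\kappa$ is measurable in it. So it satisfies $\kappa\to(\kappa)^{<\omega}_\mu$ for all $\mu<\kappa$ \cite[Chapter 10]{Jech}. Apply this to the colouring $\overline\alpha\mapsto\{\psi:\langle\psi,\overline\alpha\rangle\in S\}$. We obtain an unbounded $H\subseteq\kappa$ that is a set of indiscernibles for the $(\V(\kappa),\in)$ of the symmetric extension. That structure satisfies AC and second order $\ZF$, and it has no inaccessible cardinal. So $(\V(\kappa),\in,H)$ is the required model.\eop

\hd{5.4.~Remark.}With global choice, $\Ord\to(\Ord)^2_2$ is equivalent to the tree property of $\Ord$ \cite[Theorem 2.4.9]{E20}. Over $\GB+\mathrm{AC}$ the two principles have different set-theoretical consequences, provided $\ZFC+\Lambda$ is consistent. The conditions in the proof of Theorem 4.5 form an $\Ord$-tree, and a branch through it is a global well-ordering. So the tree property implies global choice, and hence $\Lambda$ by \cite{E04}. By Theorems 4.7 and 5.2, the partition property does not imply that there is a Mahlo cardinal.

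\hd{5.5.~Remark.}If $\ZFC+\Lambda$ is consistent, then $\ZFC$ + ``$\Lambda$ holds in $\HOD$'' does not prove even $\Lod_0$. To see this, let $\kappa$ be $(n+1)$-Mahlo in $\mathrm L$, and add a club $C\subseteq\kappa$ by $\mathbb Q_\kappa$. As in Lemma 5.1, no sequences of ordinals of length less than $\kappa$ are added. Next use Easton's product \cite[Chapter 15]{Jech} to make $2^{\gamma^+}=\gamma^{+++}$ for the uncountable limit cardinals $\gamma\in C$. Let $\mathcal N$ be the $\V(\kappa)$ of the final model, in which $\kappa$ is still inaccessible.

Easton's product is weakly homogeneous. So every set of ordinals in $\HOD^{\mathcal N}$ lies in $\mathrm L[C]$, and being bounded in $\kappa$, it lies in $\mathrm L$. Hence $\HOD^{\mathcal N}=\mathrm L(\kappa)\models\Lambda_n$. On the other hand, $\mathcal N$ satisfies the sentence ``the uncountable limit cardinals $\gamma$ with $2^{\gamma^+}>\gamma^{++}$ form a club with no member inaccessible in $\HOD$''. This sentence does not depend on $n$, and it contradicts $\Lod_0$ by Lemma 2.2.2. Now apply compactness.

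\sect{6.~LENGTHS OF PROOFS}

A statement about lengths requires fixed syntax. We use a Hilbert calculus with primitives $\neg$, $\vee$, $\exists$, and we code proofs as binary strings. The relation ``$\kappa$ is $x$-Mahlo'' is expressed by one fixed formula, into which numerals are substituted. The formula ``$\kappa$ is $m$-correct'' is written in the usual way from the $\Delta_0$-satisfaction predicate. It says that for every $\Delta_0$-formula $e$ and every tuple $a$ of parameters in $\V(\kappa)$, the statement
\[
\exists x_1\forall x_2\cdots \mathrm Qx_m\ \mathrm{Sat}_{\Delta_0}(e,a,\langle x_1,\dots,x_m\rangle)
\]
is equivalent to the one in which $x_1,\dots,x_m$ range over $\V(\kappa)$.

We use two standard facts about formalized syntax; see \cite{Pud}.

\cl{(F1)} For a polynomial-time predicate, naturally formalized, $\ZF$-proofs of its true instances can be computed in polynomial time.

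\cl{(F2)} $\ZF$-proofs of the Tarski biconditionals for $\mathrm{Sat}_{\Delta_0}$, and for satisfaction in a set structure, can be computed in polynomial time from the formula concerned. They are built by applying one compositional clause for each subformula.

\hd{6.1.~Theorem.}{\itshape There are polynomial-time computable functions $f$ and $f_<$ with the following properties, for every $\LS$-sentence $\varphi$.
\cl{\textbf{(a)}} If $\pi$ is a $\ZFI$-proof of $\varphi$, then $f(\pi)$ is a $(\ZF+\Lod)$-proof of $\varphi$.
\cl{\textbf{(b)}} If $\pi$ is a $\ZFI_<$-proof of $\varphi$, then $f_<(\pi)$ is a $(\ZFC+\Lambda)$-proof of $\varphi$.}

\pf We first show that, given an $\LS$-formula $\chi(\overline v)$ and a number $m$ at least twice its length, one can construct in time polynomial in $m$ a $\ZF$-proof of
\[
\text{``if $\kappa$ is $m$-correct and $\overline v\in\V(\kappa)$, then }\chi(\overline v)\leftrightarrow\V(\kappa)\models\ulcorner\chi\urcorner[\overline v]\text{''}.\tag{1}
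\]
Rename the bound variables of $\chi$ apart and move its quantifiers to the front. Then insert dummy quantifiers to obtain an alternating prefix of length $m$ that begins with $\exists$. With our primitives no subformula is duplicated, so this takes polynomially many steps, each justified by a proof of polynomial length. The same steps apply to the relativization $\chi^{\V(\kappa)}$. By (F2), the matrix may be replaced by an instance of $\mathrm{Sat}_{\Delta_0}$. The definition of $m$-correctness now gives $\chi\leftrightarrow\chi^{\V(\kappa)}$, and a second use of (F2) gives (1).\smallskip

A $\ZFI$-proof of length at most $k$ uses indiscernibility only for tuples of length at most $k$. So Lemma 4.3(a), with $l=0$, and the soundness theorem give one fixed $\ZF$-proof of the sentence:

\cl{(2)} For all $k\in\omega$, if $\kappa$ is $k$-suitable, then every $\LS$-sentence that has a $\ZFI$-proof of length at most $k$ holds in $\V(\kappa)$.\smallskip

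Let $\chi_0(x)$ be the formula ``there is an ordinal $\beta>0$ onto which $x$ cannot be mapped''; $\ZF$ proves $\forall x\,\chi_0(x)$. Given a $\ZFI$-proof $\pi$ of $\varphi$, let $m$ be twice the sum of the lengths of $\pi$ and $\chi_0$. The proof $f(\pi)$ proceeds as follows. It verifies by (F1) that $\pi$ is a $\ZFI$-proof of $\varphi$ of length at most $m$. It invokes the axiom $\lambda^{\mathrm{od}}_{m,m}$ to obtain an $m$-correct $\kappa$ that is $m$-Mahlo in $\HOD$. From (1) for $\chi_0$ it concludes, as in Lemma 4.2(b), that $\kappa$ is $m$-suitable. It then obtains $\V(\kappa)\models\ulcorner\varphi\urcorner$ from (2), and finally $\varphi$ from (1). Each part is constructed in time polynomial in the length of $\pi$. This proves (a).\smallskip

For (b), apply Lemma 4.3(b) to an expansion of $(\V(\kappa),\in)$ by a well-ordering. This gives one fixed $\ZFC$-proof of the version of (2) with ``$k$-Mahlo'' in place of ``$k$-suitable'' and $\ZFI_<$ in place of $\ZFI$. The construction then proceeds as before, using the axiom $\lambda_{m,m}$ of $\Lambda$.\eop

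\sect{7.~OPEN QUESTIONS}

\hd{7.1.~Question.}{\itshape What is the consistency strength of $\ZFCI$ + ``there is no inaccessible cardinal''?}

\begin{itemize}
\item Theorem 5.3 places it between a measurable cardinal and a cardinal $\kappa$ that is $\kappa^{++}$-supercompact. The covering arguments of \cite{GHK} may give a better lower bound.
\end{itemize}

\hd{7.2.~Question.}{\itshape For fixed $n$, can $\ZFI_<[n+2]$-proofs of $\LS$-sentences be converted in polynomial time into $(\ZFC+\Lambda_n)$-proofs?}

\begin{itemize}
\item The proof of Theorem 6.1 rests on Lemma 4.3, which uses one more degree of Mahloness than Theorem 4.5 allows. A positive answer would follow from a sufficiently uniform version of the proofs of Theorems 4.4 and 4.5.
\end{itemize}

\end{document}
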